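# A short proof that causal Bayesian networks can be tested with few interventions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Bhattacharyya, Daskalakis and Kandasamy proved that equality of causal Bayesian networks of bounded in-degree and bounded confounding can be tested with $O(\log n)$ interventions and $\tilde O(n/\varepsilon^2)$ samples per intervention. The core of their proof is a subadditivity theorem for squared Hellinger distance, obtained by repeatedly transforming an optimization program. We prove a stronger inequality in a few lines, using a model halfway between the two networks. It shows that distant networks disagree on the probability of a single local event, which a random intervention exposes with constant probability. The testing theorem follows, with better bounds, from the Chernoff bound.

## 1. The theorem, previous work, and what is new

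### Setting

Let $G$ be a known directed acyclic graph with a set $V$ of $n$ observed vertices, and possibly hidden vertices. The observed variables $X_i$ take values in an alphabet $\Sigma$ of size $K\ge2$. A *causal Bayesian network* on $G$ draws each variable from a conditional distribution given its parents in $G$. An *intervention* fixes some observed variables to constants. The others are *free* and are drawn as before.

Say that a vertex $u$ *feeds* $i\in V$ if there is a directed path of positive length from $u$ to $i$ whose interior vertices are all hidden. Let $\mathrm{pa}(i)$ be the set of observed vertices feeding $i$, and put $\mathrm{pa}(S)=\bigcup_{i\in S}\mathrm{pa}(i)\setminus S$. Join two observed vertices when a common hidden vertex feeds both. The resulting connected classes are the c-components, which we simply call *components*. These are the definitions of [1, Appendix B], and for semi-Markovian graphs they are the usual ones. We assume that $|\mathrm{pa}(i)|\le d$ for all $i$ and that every component has at most $\ell$ vertices, where $d,\ell\ge1$.

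For a network $P$, a set $W\subseteq V$ and $x\in\Sigma^V$, write
$$P_W(x)=\Pr\nolimits_P\big[X_W=x_W \mid \mathrm{do}(X_{V\setminus W}=x_{V\setminus W})\big].$$
For each fixed $x_{V\setminus W}$, this is a probability distribution in $x_W$.

Let $\Delta(P,Q)$ be the largest total variation distance between $P$ and $Q$ under a common intervention. A *tester* samples from $P$ and $Q$ under interventions of its choice. It must distinguish $\Delta(P,Q)=0$ from $\Delta(P,Q)>\varepsilon$ with probability at least $2/3$. Goodness-of-fit testing, where $Q$ is given, reduces to this problem by simulating $Q$.

We use the squared Hellinger distance and its standard comparisons:
$$H^2(\mu,\nu)=\tfrac12\sum\big(\sqrt\mu-\sqrt\nu\big)^2=1-\sum\sqrt{\mu\nu},\qquad \mathrm{TV}^2\le 2H^2\le \mathrm{KL}.$$

### Previous work

The main theorem of Acharya, Bhattacharyya, Daskalakis and Kandasamy is the following.

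> **Testing theorem** [1, Theorems 1.1 and 3.2]. There is a non-adaptive tester that uses $O(K^{\ell d}(3d)^\ell\log n)$ interventions, $\tilde O(K^{\ell(d+7/4)}n/\varepsilon^2)$ samples per intervention, and time $\tilde O(2^\ell K^{\ell(2d+7/4)}n^2/\varepsilon^2)$. If the total degree is at most $d$, then $O(K^{\ell d}(3d)^\ell\,\ell d^2\log K)$ interventions suffice.

It rests on their main technical result.

> **Subadditivity theorem** [1, Theorem 4.5]. Fix an intervention with free set $W$, and delete the fixed vertices from $G$. Suppose that $H^2(P_S,Q_S)\le\gamma$ for every component $S$ of the remaining graph and every assignment to $\mathrm{pa}(S)$. Then $H^2(P_W,Q_W)\le nK^{\ell(d+1)}\gamma$.

Without hidden variables, subadditivity has short proofs by induction along a topological order; see Daskalakis and Pan [4], the generalization in [6], and [1, Appendix A]. The difficulty here is that components need not have a topological order. For example, if $X\to Y\to Z$ and $X,Z$ share a hidden parent, then each of $\{X,Z\}$ and $\{Y\}$ contains a parent of the other.

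The proof in [1] therefore splits the components into single-vertex conditional distributions. It relaxes the problem to an optimization program and analyses that program through three kinds of reduction, in five lemmas. The testing theorem further uses two constructions of covering sets of interventions, one of them by the Lovász Local Lemma, and the Hellinger tester of Diakonikolas and Kane [5]. Covering sets were later reused for causal bandits [9], but I know of no other proof of either theorem.

### Results

For a subset $S$ of a component, define
$$\gamma(S)=\max_{x\in\Sigma^V}\ \tfrac12\Big(\sqrt{P_S(x)}-\sqrt{Q_S(x)}\Big)^2 .$$
This is a single summand of a local squared Hellinger distance.

**Theorem 1 (subadditivity).** *Fix an intervention with free set $W$. Let $S_1,\dots,S_p$ be the nonempty intersections of $W$ with the components. Then*
$$H^2(P_W,Q_W)\le\sum_{j=1}^p K^{|S_j|}\,\gamma(S_j).$$

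To recover the subadditivity theorem of [1], apply Theorem 1 to the two intervened networks, viewed as networks on the graph with the fixed vertices deleted. The hypothesis of [1] gives $\gamma(S_j)\le\gamma$, so we get $nK^\ell\gamma$ in place of $nK^{\ell(d+1)}\gamma$.

**Theorem 2 (testing).** *There is a non-adaptive tester that uses $r$ interventions, takes $m$ samples from each network per intervention, and runs in time $\tilde O(rmn)$, where*
$$r=6(\ell d+1)2^\ell K^{\ell d},\qquad m=\Big\lceil \frac{16\,nK^\ell}{\varepsilon^2}\ln\big(24\,rnK^\ell\big)\Big\rceil .$$

Since $\ell2^\ell\le3^\ell$, we have $r\le12K^{\ell d}(3d)^\ell$. Since $\ell d+1\le K^{\ell d}$, the time is $\tilde O(2^\ell K^{\ell(2d+1)}n^2/\varepsilon^2)$. Thus Theorem 2 implies every bound in the testing theorem, including the bound for bounded total degree.

Two ideas give the simplification.

1. A *midpoint model* makes it unnecessary to order or split the components. It replaces the optimization program.
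2. The tester needs to find only *one* discrepant event. This removes the covering sets, the Local Lemma and the tester of [5].

Sections 2–4 contain the complete proofs. Section 5 records by-products. The learning algorithm of [1] is a separate result and is not treated here.

## 2. Two standard facts

Realize every variable as a function of its parents in $G$ and its own independent noise, and substitute out the hidden variables. The network becomes an acyclic system
$$X_i=f_i\big(X_{\mathrm{pa}(i)},R_{C(i)}\big),\qquad i\in V, \tag{1}$$
where $C(i)$ is the component of $i$. The *seed* $R_C$ consists of the noises of the vertices in $C$ and of the hidden vertices feeding them. No hidden vertex feeds two components, so the seeds are independent.

Call any system of the form (1) with independent seeds a *model*. An intervention replaces some of its equations by constants, so $P_W$ is defined for every model $P$.

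Suppose an intervention leaves $W$ free and fixes $\mathrm{pa}(W)$ according to $x$. Solving (1) in topological order shows that $X_W=x_W$ holds exactly when
$$f_i\big(x_{\mathrm{pa}(i)},R_{C(i)}\big)=x_i\quad\text{for all } i\in W.$$
This event does not depend on the rest of the intervention, and the conditions coming from different components are independent. Hence every model satisfies the following, with $P_\emptyset=1$.

* **Locality.** Under any such intervention, $\Pr[X_W=x_W]=P_W(x)$.
* **Factorization** (Tian and Pearl [10]). $P_W=\prod_C P_{W\cap C}$.

## 3. Proof of Theorem 1

Define the *midpoint model* $M$ as follows. Each component tosses its own fair coin. On heads it uses its seed and equations from $P$, and on tails those from $Q$. Counting the coin as part of the seed, $M$ is a model. Put
$$a_j=M_{S_j}=\tfrac12\big(P_{S_j}+Q_{S_j}\big),\qquad g_j=\sqrt{P_{S_j}Q_{S_j}}.$$
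At every $x$, we have $a_j-g_j=\frac12\big(\sqrt{P_{S_j}}-\sqrt{Q_{S_j}}\big)^2$, so $0\le a_j-g_j\le\gamma(S_j)$. By factorization and telescoping,
$$
\begin{aligned}
M_W-\sqrt{P_WQ_W}=\prod_j a_j-\prod_j g_j
&=\sum_j (a_j-g_j)\prod_{k<j}g_k\prod_{k>j}a_k\\
&\le\sum_j\gamma(S_j)\prod_{k\ne j}a_k
=\sum_j\gamma(S_j)\,M_{W\setminus S_j}.
\end{aligned}
$$
Sum over $x_W$. The left side becomes $1-\sum\sqrt{P_WQ_W}=H^2(P_W,Q_W)$. On the right, $M_{W\setminus S_j}$ is a probability distribution in $x_{W\setminus S_j}$ for each of the $K^{|S_j|}$ values of $x_{S_j}$, so it sums to $K^{|S_j|}$. ∎

*Credit.* The comparison of $\sqrt{PQ}$ with $(P+Q)/2$ appears in the induction of [4], and the telescoping is the usual hybrid argument. Bounding local errors pointwise and summing out the other factors is used for additive errors in [9]. The new point is that the product of the componentwise averages is itself a causal model. This supplies both normalizations in the last step.

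## 4. Proof of Theorem 2

Let $\hat q$ be the frequency, in $m$ independent trials, of an event of probability $q$. We use the Chernoff bound in its square-root form, which goes back to Okamoto [8]:
$$\Pr\Big[\,\big|\sqrt{\hat q}-\sqrt q\big|\ge t\,\Big]\le2e^{-mt^2}. \tag{2}$$
Indeed, the usual form [7] bounds the tail of $\hat q$ beyond $s$ by $e^{-m\,\mathrm{KL}(s\|q)}$, where KL is taken between Bernoulli distributions. Now use $\mathrm{KL}(s\|q)\ge2H^2\ge(\sqrt s-\sqrt q)^2$.

Put $\eta=\varepsilon/\sqrt{nK^\ell}$ and $D=\ell d$.

> **Tester.** Repeat the following $r$ times independently.
>
> 1. *Open* each component independently with probability $1/(D+1)$. In each open component, leave a uniformly random subset free. Fix all other observed vertices to independent uniform values.
> 2. Under this intervention, take $m$ samples from each of $P$ and $Q$.
> 3. For each component $C$ and each $z\in\Sigma^C$, compute the frequency of the event $X_C=z$ in each of the two samples. Reject if the square roots of the two frequencies differ by more than $\eta/2$.
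>
> Accept if no round rejects.

The tester is non-adaptive. Each round reads $2mn$ symbols and makes at most $nK^\ell\le m$ comparisons, so the time is $\tilde O(rmn)$.

**Accuracy of the frequencies.** Condition on the interventions. At most $2rnK^\ell$ frequencies are computed. By (2), the square root of every frequency is within $\eta/4$ of the square root of the true probability, except with probability at most
$$4rnK^\ell e^{-m\eta^2/16}\le 1/6 .$$
In particular, if $\Delta(P,Q)=0$, the tester accepts with probability at least $5/6$.

**Distant networks.** Suppose $\Delta(P,Q)>\varepsilon$. Then $H^2>\varepsilon^2/2$ under some intervention. By Theorem 1, some subset $S$ of a component $C$ has $\gamma(S)>\varepsilon^2/(2nK^\ell)$. That is, for some $x$,
$$\Big|\sqrt{P_S(x)}-\sqrt{Q_S(x)}\Big|>\eta. \tag{3}$$

Fix this pair $(S,x)$. Say that a round *hits* it if the free part of $C$ is exactly $S$, and $\mathrm{pa}(S)$ is fixed according to $x$. For a hit, it suffices that $C$ is opened, the subset $S$ is chosen, the other components meeting $\mathrm{pa}(S)$ stay closed, and $\mathrm{pa}(S)$ receives the right values. Since $|\mathrm{pa}(S)|\le D$, this has probability at least
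$$\frac1{D+1}\cdot2^{-\ell}\cdot\Big(1-\frac1{D+1}\Big)^{D}\cdot K^{-D}\ \ge\ \frac{1}{e(D+1)2^\ell K^D}\ \ge\ \frac2r. \tag{4}$$
So some round hits $(S,x)$, except with probability at most $e^{-2}<1/6$.

In such a round, let $z\in\Sigma^C$ agree with $x$ on $S$ and with the imposed values on $C\setminus S$. By locality, the event $X_C=z$ has probabilities $P_S(x)$ and $Q_S(x)$ in the two networks. If the frequencies are accurate, (3) shows that their square roots differ by more than $\eta-2\cdot\eta/4=\eta/2$. The tester therefore rejects with probability at least $1-\frac16-\frac16=\frac23$. ∎

## 5. By-products

Nothing in this section is needed for Theorems 1 and 2.

### The factor $\log n$

The number $r$ does not depend on $n$, whereas [1, Theorem 5.1] states a lower bound of $\Omega(K^{\ell d-2}\log n)$ interventions. The adversary in that proof chooses the two networks after seeing which interventions were made. The argument therefore does not apply to a tester that chooses its interventions at random and must succeed with probability $2/3$ on each fixed pair of networks. Theorem 2 shows that the bound fails for such testers.

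The logarithm returns if one wants a single list of interventions that serves every pair of networks. There are at most $N=n2^\ell K^{\ell d}$ pairs $(S,x_{\mathrm{pa}(S)})$. By (4) and a union bound, $\lceil r\ln N\rceil$ random rounds hit all of them with probability at least $1-1/N$. This is the covering argument of [1].

### The coefficient in Theorem 1 is tight up to a factor $K$

Take independent uniform hidden variables $U_1,\dots,U_{\ell-1}\in\Sigma$, and observed variables with equations $B_i=U_i$ and $A_i=B_i$. Add an observed variable $Z$ whose parents are all the $A_i$ and $U_i$. Let $Z=0$ in $P$, and $Z=\mathbf 1[A=U]$ in $Q$.

With no intervention, $H^2=1$. The components $\{A_i\}$ have $\gamma=0$. The remaining component $C=\{B_1,\dots,B_{\ell-1},Z\}$ has $\gamma(C)=\frac12K^{1-\ell}$, because $P_C$ and $Q_C$ take only the values $0$ and $K^{1-\ell}$. So the coefficient of $\gamma(C)$ must be at least $2K^{\ell-1}$.

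### Sublinear sample complexity

It is asked in [1, Section 1.1] whether goodness-of-fit can be tested with $o(n)$ samples. Using the whole sum in Theorem 1 gives a positive answer.

We need the following result of Bhattacharyya, Gayen, Kandasamy and Vinodchandran [2]. For product distributions $\mu,\nu$ on $A^n$, one can distinguish $\mu=\nu$ from $H(\mu,\nu)>\alpha$, with probability $2/3$, using $O(\sqrt{n|A|}/\alpha^2)$ samples if $\nu$ is given, and $O((n|A|)^{3/4}/\alpha^2)$ samples if both are unknown.

**Corollary 3.** *Fix $K,d,\ell$. With $O(1)$ interventions, $O(\sqrt n/\varepsilon^2)$ samples suffice for goodness-of-fit testing, and $O(n^{3/4}/\varepsilon^2)$ samples suffice when both networks are unknown.*

*Proof.* Under an intervention with free set $W$, call a component $C$ *isolated* if every vertex of $\mathrm{pa}(W\cap C)$ is fixed. Then $X_C$ is a function of $R_C$ alone. Hence, in each network, the isolated components follow a product distribution over an alphabet of size at most $K^\ell$. If $\Delta(P,Q)=0$, the two product distributions are equal.

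If $\Delta(P,Q)>\varepsilon$, Theorem 1 gives sets $S_j$ in distinct components with
$$\Gamma=\sum_j\gamma(S_j)>\frac{\varepsilon^2}{2K^\ell}.$$
Choose $x^j$ attaining $\gamma(S_j)$. Draw an intervention as in Step 1, and let $Y$ be the sum of $\gamma(S_j)$ over the pairs $(S_j,x^j)$ that it hits. Then $Y\le\Gamma$, and $\mathbb E Y\ge2\Gamma/r$ by (4). Therefore $Y\ge\Gamma/r$ with probability at least $1/r$.

The components that are hit are isolated, and $1-H^2$ is multiplicative over products. So when $Y\ge\Gamma/r$, the two product distributions satisfy $H^2\ge1-e^{-\Gamma/r}=\Omega(\varepsilon^2)$.

Draw $2r$ interventions. On each, run the tester of [2] with a suitable $\alpha=\Omega(\varepsilon)$, amplified to error $1/(12r)$, and reject if any run rejects. The total error is at most $e^{-2}+1/6<1/3$. ∎

The bound $O(\sqrt n/\varepsilon^2)$ is optimal in $n$ and $\varepsilon$. On the empty graph, interventions can be simulated from ordinary samples, and identity testing of product distributions requires $\Omega(\sqrt n/\varepsilon^2)$ samples [3].
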